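\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\title{\textbf{Topological types of self-similar sets on the line\\ and of sums of Cantor sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Can}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}

\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}

\begin{document}
\maketitle

\begin{abstract}
Let $K=\cup_{d\in D}(rK+d)$ be a homogeneous self-similar subset of the line. We determine, up to increasing
homeomorphisms of the line, all sets that can be cut out of such a set between two points of its complement.
If such a set is infinite and is not a Cantor set, then it is the closure of its interior, and the only other
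restriction concerns the endpoints of its gaps. It is shown that moving one map in a fixed system produces
continuum many pairwise non-homeomorphic attractors, and that the homeomorphism relation between them is Borel
complete. This answers a question of N.~Jurga and D.~Karvatskyi in the negative. The same results hold for
arithmetic sums of two homogeneous Cantor sets with a common ratio.
\end{abstract}

\section{Introduction}

Let $D\subset\Real$ be a finite set and $0<r<1$. There is a unique nonempty compact set $K$ with
\[
K=\bigcup_{d\in D}(rK+d),
\]
called a homogeneous self-similar set (see \cite{hutch}). If the images of the convex hull of $K$ are disjoint
and $|D|\geq 2$, then $K$ is called a homogeneous Cantor set. In general the pieces overlap, and $K$ may contain
intervals and have infinitely many gaps at the same time. Our aim is to find out which topological types arise
in this way.

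For several related classes of sets the list of types is short. By the theorem of J.~Guthrie and J.~Nymann
\cite{gn,ns}, the set of subsums of a convergent series with positive terms is a finite union of intervals, a
Cantor set, or a Cantorval, and all these Cantorvals are homeomorphic. For multigeometric series the set of
subsums is a homogeneous self-similar set, and this connection was developed in \cite{bbfs}. P.~Mendes and
F.~Oliveira \cite{mo} studied arithmetic sums of homogeneous Cantor sets and found three kinds of mixed
structure, the $L$-, $R$- and $M$-Cantorvals. Together with Cantor sets and finite unions of intervals they form
the five types that describe generic sums (see \cite{pour}). In the plane the situation is different, and there
are continuous families of topologically distinct self-similar sets \cite{smooth}. Motivated by the
classification of sets of subsums, N.~Jurga and D.~Karvatskyi \cite{jk} asked whether self-similar sets in the
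line can be classified into finitely many topological types.

A portion of $K$ is its part lying between two points of the complement. In Section~\ref{section_Ends} we observe
that a homogeneous self-similar set looks the same near the left endpoints of all its gaps, that this common
picture is invariant under a homothety, and that the same holds for the right endpoints. The main result
(Theorem~\ref{theor_main}) says that there are no other restrictions: every compact set that has this property
and is the closure of its interior can be moved onto a portion of a homogeneous self-similar set by an increasing
homeomorphism of the line.

The sets that we need are constructed in Section~\ref{section_Family}. We follow the relative positions of
overlapping pieces from one level to the next, as in the neighbor maps of C.~Bandt and S.~Graf \cite{bg}. Along a
certain Cantor set of addresses every letter creates a new neighbor, and no neighbor ever disappears. Together
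the neighbors remember the whole address. This allows the digits of one translation to open and close individual
gaps independently. In Section~\ref{section_Portions} we use this to copy the gaps of a given set.

Applications are given in Section~\ref{section_Applications}. We present a family of systems with one moving map
whose attractors realize continuum many homeomorphism types. Moreover, classifying them up to homeomorphism is at
least as hard as classifying countable graphs up to isomorphism (Theorem~\ref{theor_complete} and
Corollary~\ref{cor_complete}). So the answer to the question of \cite{jk} is negative, even if all finite unions
of intervals are counted as one type and countable lists of types are allowed. All these attractors are sums of
two homogeneous Cantor sets. Theorem~\ref{theor_main} describes portions and not whole attractors, and we end
with an example showing that the two classes differ. We do not describe the portions of attractors of systems
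with unequal or negative ratios.

\section{Ends of self-similar sets}\label{section_Ends}

Let $E\subset\Real$ be a nonempty compact set. Its convex hull is denoted by $[E]$. A \textit{gap} of $E$ is a
connected component of $[E]\setminus E$. A point $x\in E$ is a \textit{right end} of $E$ if
$E\cap(x,x+\varepsilon)=\emptyset$ for some $\varepsilon>0$, that is, if $x$ is the left endpoint of a gap or
$x=\max E$. \textit{Left ends} are defined symmetrically. A \textit{portion} of $E$ is a nonempty set
$E\cap(a,b)$ with $a,b\notin E$. The set $E$ is \textit{regular} if it is the closure of its interior. Two sets
are \textit{equivalent} if an increasing homeomorphism of $\Real$ maps one onto the other. Recall that any two
Cantor sets in $\Real$ are equivalent.

\begin{defi}
The set $E$ has \textit{uniform ends} if there exist $\lambda\in(0,1)$ and closed sets $R\subseteq(-\infty,0]$,
$L\subseteq[0,\infty)$ with $\lambda R=R$ and $\lambda L=L$, such that $E$ coincides with $x+R$ in a neighborhood
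of every right end $x$, and with $x+L$ in a neighborhood of every left end $x$. If $R=(-\infty,0]$ and
$L=[0,\infty)$, we say that $E$ has \textit{solid ends}.
\end{defi}

No bound on the size of the neighborhoods is required. Nothing is assumed about the points of $E$ that are not
ends.

\begin{prop}\label{prop_necessary}
Let $K$ be a homogeneous self-similar set with more than one point. Then every portion of $K$ is either a Cantor
set or a regular set with uniform ends.
\end{prop}
\begin{proof}
For every $n$ the set $K$ is a finite union of translates of $r^nK$, which we call the pieces of level $n$. Hence
$K$ has no isolated points. If its interior is empty, then all its portions are Cantor sets. Otherwise every
piece contains an interval, and $K$ is regular.

Let $b=\max K$. Only one piece of level $1$ contains $b$, so the sets $K-b$ and $r(K-b)$ coincide near $0$.
Therefore the set
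\[
R=\{y\leq 0 : r^ny\in K-b \mbox{ for all large } n\}
\]
is closed, satisfies $rR=R$, and coincides with $K-b$ near $0$. Let $x$ be a right end of $K$, and let
$K\cap(x,x+\varepsilon)=\emptyset$. Choose $n$ so that the pieces of level $n$ have diameter less than
$\varepsilon$. A piece of this level that contains $x$ has maximum $x$, so it is equal to $x+r^n(K-b)$. The other
pieces are at a positive distance from $x$. Thus $K$ coincides with $x+r^nR=x+R$ near $x$. Left ends are treated
in the same way.

A portion is open and closed in $K$, and its ends are ends of $K$. So it is also regular and has uniform ends.
\end{proof}

\section{Self-similar sets with prescribed gaps}\label{section_Family}

\textbf{The digit set.} Put $N=10^4$ and $\varphi_d(x)=(x+d)/N$ for $d\in\Real$. All sequences below are binary
and indexed from zero, and $\sigma$ denotes the shift. For a sequence $\alpha=\alpha_0\alpha_1\ldots$ put
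\[
t(\alpha)=\sum_{j\geq 0}\frac{30-10\alpha_j}{N^{j+1}}.
\]
Then
\begin{equation}\label{eqn_t}
0.002<t(\alpha)<0.01\qquad\mbox{and}\qquad Nt(\alpha)=30-10\alpha_0+t(\sigma\alpha).
\end{equation}
Fix a sequence $\rho$ that contains every finite binary word. For $i\in\{0,1\}$ define the sequence $\beta^i$ by
the rule: $\beta^i_j=1$ if and only if $\rho_j=i$. The construction depends on three arbitrary sequences
$\alpha^L,\alpha^E,\alpha^R$.

The eleven integers $c$ in the first column of the following table are called \textit{slots}. The last column
will be explained below.
\[
\begin{array}{c|c|c|c}
\mbox{slot } c & \mbox{opening} & \mbox{extra digits} & H_c\\ \hline
50 & c+(0.3,0.7) & c,\ c+t(\alpha^L) & H(\alpha^L)\\
1500 & c+(0.3,0.7) & c,\ c+t(\alpha^E) & H(\alpha^E)\\
5000,\ 5004,\ 5010,\ 5014 & c+(0.3,0.7) & c & V\\
5012 & c+(0.3,0.7) & \mbox{none} & \Gamma^{+}\\
5030 & c+(0.3,0.7) & c,\ c+t(\beta^0) & H(\beta^0)\\
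5032 & c+(0.4,0.6) & \mbox{none} & \Gamma\\
5034 & c+(0.3,0.7) & c,\ c+t(\beta^1) & H(\beta^1)\\
9950 & c+(0.3,0.7) & c,\ c+t(\alpha^R) & H(\alpha^R)
\end{array}
\]
Remove the openings from $[0,N]$. The remaining closed intervals are called \textit{bars}; each has length at
least $1.6$. The digits of a bar $[p,q]$ are the numbers $p,\ p+0.1,\ p+0.2,\ldots,q-1$. Let $D$ consist of the
digits of all bars and all extra digits, and let
\[
K=\bigcup_{d\in D}\varphi_d(K)
\]
be the corresponding homogeneous self-similar set. Since $\min D=0$ and $\max D=N-1$, we have $[K]=[0,1]$.

\begin{prop}\label{prop_sum}
The set $K$ is the arithmetic sum of two homogeneous Cantor sets with ratio $N^{-2}$.
\end{prop}
\begin{proof}
Let $C=\{\sum_{j\geq 1}d_jN^{-2j} : d_j\in D\}$. Separating the odd and even places in the expansions
$\sum_{j\geq 1} d_jN^{-j}$ we get $K=NC+C$. The convex hull of $C$ has length $1/(N+1)$, while distinct digits
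differ by more than $0.002$. So the intervals $N^{-2}(d+[C])$, $d\in D$, are disjoint.
\end{proof}

\textbf{The complement of $K$.} We use the following notation:
\[
U=[0,1]\setminus K,\qquad U_L=U\cap[0,0.01),\qquad U_R=U\cap(0.99,1],\qquad V=U\cap(0.49,0.51),
\]
\begin{align*}
\Gamma&=(U_R-0.6)\cup(0.4,0.6)\cup(U_L+0.6),\\
\Gamma^{+}&=(U_R-0.7)\cup(0.3,0.7)\cup(U_L+0.7),\\
H(\alpha)&=V\cap(V+t(\alpha)).
\end{align*}
This defines the open sets $H_c$ in the last column of the table. All of them lie in $(0.29,0.71)$.

\begin{lemma}\label{lemma_complement}
$\displaystyle NU=U_L\cup\bigcup_{c}(c+H_c)\cup(N-1+U_R)$, where $c$ runs over the slots.
\end{lemma}
\begin{proof}
Let $F=[0.01,0.14]\cup[0.16,0.49]\cup[0.51,0.99]$. We have $F\cup(F+0.1)=[0.01,1.09]$. Hence the union of the sets
$d+F$ over the digits of a bar $[p,q]$ is $[p+0.01,q-0.01]$. These intervals cover
\[
NF=[100,1400]\cup[1600,4900]\cup[5100,9900].
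\]
Thus $F\subseteq\cup_{d\in D}\varphi_d(F)$. Iterating, we see that every point of $F$ is within $N^{-n}$ of $K$
for all $n$. So $F\subseteq K$.

It follows that the union of the sets $d+K$ over the digits of a bar $[p,q]$ is
\[
[p,q]\setminus\bigl((p+U_L)\cup(q-1+U_R)\bigr),
\]
because only the first of these sets meets $[p,p+0.01)$ and only the last one meets $(q-0.01,q]$. Therefore the
part of $[0,N]$ left uncovered by the digits of bars consists of $U_L$, $N-1+U_R$, $5032+\Gamma$, and the sets
$c+\Gamma^{+}$ for the other slots $c$.

If $d$ is an extra digit of the slot $c$, then $d+K\subseteq[c,c+1.01]$, and among the sets just listed it meets
only $c+\Gamma^{+}$. Since $F\subseteq K$, the complement of $K$ in $(0.28,0.71)$ is $V$. Hence
$\Gamma^{+}\setminus K=V$ and $V\setminus(K+t(\alpha))=H(\alpha)$, which gives the last column of the table.
\end{proof}

Let $S=\{5000,5004,5010,5012,5014,5030,5032,5034\}$. Intersecting both sides in Lemma~\ref{lemma_complement} with
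$(4900,5100)$ we get
\begin{equation}\label{eqn_V}
NV=\bigcup_{c\in S}(c+H_c).
\end{equation}
In the same way $NU_L=U_L\cup(H(\alpha^L)+50)$ and $N(U_R-1)=(U_R-1)\cup(H(\alpha^R)-50)$. Iterate these two
identities. Since $0,1\notin U$, we obtain
\begin{equation}\label{eqn_ends}
U_L=\bigcup_{n\geq 1}N^{-n}\bigl(H(\alpha^L)+50\bigr),\qquad
U_R-1=\bigcup_{n\geq 1}N^{-n}\bigl(H(\alpha^R)-50\bigr).
\end{equation}

\textbf{The sets $H(\alpha)$.} Put $f_0=\varphi_{5030}$, $g=\varphi_{5032}$, $f_1=\varphi_{5034}$. The images of
$[0,1]$ under these three maps are disjoint and lie in this order in $(0.49,0.51)$. For a binary word
$u=u_1\ldots u_m$ write $f_u=f_{u_1}\circ\ldots\circ f_{u_m}$. Let $\Can$ be the Cantor set generated by $f_0$ and
$f_1$. Since $5030$ and $5034$ are digits, $\Can\subset K$. Define
\[
g_0=g,\qquad g_{m+1}=f_{\rho_m}\circ g_m,\qquad I_m=g_m([0.39,0.61]).
\]
The intervals $f_u(g([0,1]))$ are disjoint for distinct words $u$, so the intervals $I_m$ are disjoint. Every word
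occurs in $\rho$ infinitely often. Hence every interval $f_u([0,1])$, and so every neighborhood of a point of
$\Can$, contains $I_m$ for infinitely many $m$. Notice that $g_m(\Gamma)\subset I_m$.

\begin{prop}\label{prop_H}
For every sequence $\alpha$ we have
\[
H(\alpha)=\bigcup_{m:\ \alpha_m=1}g_m(\Gamma).
\]
\end{prop}
\begin{proof}
For a nonempty finite set $\A$ of sequences put $H(\A)=\cap_{\gamma\in\A}H(\gamma)$. Take $\gamma\in\A$ and let
$e=30-10\gamma_0$. By (\ref{eqn_t}) and (\ref{eqn_V}),
\[
N(V+t(\gamma))=\bigcup_{c\in S}\bigl(c+e+H_c+t(\sigma\gamma)\bigr).
\]
The term with index $c$ lies in $c+e+(0,1)$, so it can meet $NV$ only if $c+e\in S$. For $\gamma_0=0$ this leaves
$c=5000,5004$, which are moved to $5030,5034$. For $\gamma_0=1$ it leaves $c=5010,5012,5014$, which are moved to
$5030,5032,5034$. In both cases the slots $5030$ and $5034$ receive the set $V+t(\sigma\gamma)$. The slot $5032$
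receives nothing if $\gamma_0=0$, and it receives $\Gamma^{+}+t(\sigma\gamma)\supset(0.31,0.7)\supset\Gamma$ if
$\gamma_0=1$. Intersecting with (\ref{eqn_V}) for all $\gamma\in\A$, we get
\[
H(\A)=f_0\bigl(H(\sigma\A\cup\{\beta^0\})\bigr)\ \cup\ f_1\bigl(H(\sigma\A\cup\{\beta^1\})\bigr)\ \cup\ G(\A),
\]
where $G(\A)=g(\Gamma)$ if all sequences in $\A$ start with $1$, and $G(\A)=\emptyset$ otherwise.

Let us iterate this formula starting from $\A=\{\alpha\}$. After the word $u=u_1\ldots u_m$ the set of sequences
is
\[
\A_u=\{\sigma^m\alpha\}\cup\{\sigma^{m-k}\beta^{u_k} : 1\leq k\leq m\}.
\]
A point that belongs to $\cup_{|u|=m}f_u(H(\A_u))$ for every $m$ lies in $\Can\subset K$, so it is not in
$H(\alpha)$. Therefore $H(\alpha)=\cup_u f_u(G(\A_u))$, where $u$ runs over all finite words. The set $G(\A_u)$ is
nonempty if and only if $\alpha_m=1$ and $u_k=\rho_{m-k}$ for all $k$. The second condition means that
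$u=\rho_{m-1}\ldots\rho_0$, and then $f_u\circ g=g_m$.
\end{proof}

\section{Classification of portions}\label{section_Portions}

Let $\{J_i\}$ be an at most countable family of disjoint nondegenerate closed intervals in $(a,b)$. We call it
\textit{separated in $[a,b]$} if every $J_i$ is at a positive distance from the union of the other intervals, and
$a,b$ are at a positive distance from the union of all of them.

\begin{lemma}\label{lemma_pattern}
Let $\{J_i\}$ be separated in $[a,b]$ and let $T\supseteq[0,1]$ be a compact interval. Then there exist a sequence
$\alpha$ and an increasing homeomorphism $h:[a,b]\rightarrow T$ that maps the family $\{J_i\}$ onto the family
$\{I_m : \alpha_m=1\}$.
\end{lemma}
\begin{proof}
For the empty family take $\alpha=00\ldots$. Otherwise choose a Cantor set in the interior of each $J_i$. The
closure of their union is a Cantor set in $(a,b)$. Let $h_0:[a,b]\rightarrow T$ be an increasing homeomorphism
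that maps it onto $\Can$. The interior of $h_0(J_i)$ meets $\Can$, so it contains some interval $I_{m_i}$.

Enlarge $J_i$ on both sides by one third of its distance to the other intervals and to $\{a,b\}$. The resulting
closed intervals $J_i^{+}$ are disjoint. On each $J_i^{+}$ replace $h_0$ by an increasing homeomorphism onto
$h_0(J_i^{+})$ that maps $J_i$ onto $I_{m_i}$. We obtain an increasing bijection $h:[a,b]\rightarrow T$, which is
therefore a homeomorphism. Put $\alpha_m=1$ exactly for $m\in\{m_i\}$.
\end{proof}

\begin{theor}\label{theor_main}
Let $E\subset\Real$ be a compact set with more than one point. The following conditions are equivalent.
\begin{enumerate}
\item $E$ is equivalent to a portion of a homogeneous self-similar set.
\item $E$ is equivalent to a portion of the sum of two homogeneous Cantor sets with a common ratio.
\item $E$ is a Cantor set, or it is equivalent to a regular set with uniform ends.
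\end{enumerate}
Every regular set with uniform ends is equivalent to a portion of the set $K$ from Section~\ref{section_Family}
for suitable $\alpha^L,\alpha^E,\alpha^R$.
\end{theor}
\begin{proof}
The sum of two homogeneous self-similar sets with the same ratio and with translation sets $D_1,D_2$ is the
homogeneous self-similar set with the translation set $D_1+D_2$. So condition~2 implies condition~1, which implies
condition~3 by Proposition~\ref{prop_necessary}. Cantor sets satisfy condition~2, because the sum of the set
$\{\sum_{j\geq1} d_j4^{-j} : d_j\in\{0,1\}\}$ with itself is a Cantor set. By Proposition~\ref{prop_sum} it
remains to prove the last statement.

Let $E$ be regular with uniform ends, and let $\lambda,R,L$ be as in the definition. We describe $E$ by a
recursion that involves three sets, find the same recursion in $K$, and compare them.

\textit{The recursion for $E$.} Since $E$ is regular, we can choose interior points $a<0$ of $R$ and $b>0$ of $L$.
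Define three \textit{blocks}
\[
B_R=R\cap[a,\lambda a],\qquad B_L=L\cap[\lambda b,b],
\]
\[
B_E=\bigl((R\cap[a,0])+\min E-1\bigr)\ \cup\ E\ \cup\ \bigl((L\cap[0,b])+\max E+1\bigr).
\]
Every block $B$ contains one-sided neighborhoods of both endpoints of $[B]$. If $(x,y)$ is a gap of $B$, then $B$
coincides with $x+R$ near $x$ and with $y+L$ near $y$. This is clear for the gaps of $E$ and for the two gaps of
$B_E$ adjacent to $E$. Any other gap comes from $R$ or $L$. Multiplication by a large power of $\lambda$ moves it
into the neighborhood of $0$ where $R$ or $L$ coincides with a translate of $E$, and the claim follows from
$\lambda R=R$, $\lambda L=L$.

A \textit{collar} of a gap $(x,y)$ of $B$ is an interval $J=[x+\lambda^ka,\ y+\lambda^kb]$ with $k\geq 1$ such
that $J$ lies in the interior of $[B]$, and $B$ coincides with $(x+R)\cup(y+L)$ in a neighborhood of $J$. All
large $k$ have this property. The endpoints of a collar are interior points of $B$. We call $(x,y)$ the
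\textit{central gap} of $J$. The set $J\setminus[x,y]$ is tiled by the intervals $\theta_{J,R,n}([B_R])$ and
$\theta_{J,L,n}([B_L])$, $n\geq 1$, where
\[
\theta_{J,R,n}(z)=x+\lambda^{k+n-1}z,\qquad \theta_{J,L,n}(z)=y+\lambda^{k+n-1}z.
\]
The gaps of $B$ in $J$ are the central gap and the images of the gaps of $B_R$ and $B_L$ under the corresponding
maps. The ratios of these maps do not exceed $\lambda$.

Enumerate the gaps of a block $B$ and consider them one by one. If the current gap is not contained in a collar
chosen before, then its closure is disjoint from these finitely many collars, and we choose for it a collar
disjoint from them. We get a family $\mathcal{J}(B)$ of disjoint collars that covers all gaps of $B$. This family
is separated in $[B]$. Indeed, otherwise infinitely many collars, and hence infinitely many gaps, would accumulate
at an endpoint of a collar or of $[B]$, which is impossible.

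\textit{The recursion for $K$.} Put $T_E=[0,1]$, $T_L=[-49.99,50]$, $T_R=[-50,49.99]$. For $s\in\{L,E,R\}$ apply
Lemma~\ref{lemma_pattern} to the family $\mathcal{J}(B_s)$ and the interval $T_s$. We get a sequence $\alpha^s$
and an increasing homeomorphism $h^0_s:[B_s]\rightarrow T_s$. Notice that the intervals $I_m$ do not depend on the
three sequences. Let $K$ be the set constructed from $\alpha^L,\alpha^E,\alpha^R$, and put
\[
B'_s=T_s\setminus H(\alpha^s).
\]
By Proposition~\ref{prop_H} all gaps of $B'_s$ lie in the intervals $h^0_s(J)$, $J\in\mathcal{J}(B_s)$. For
$h^0_s(J)=I_m$ and $n\geq 1$ define
\[
\theta'_{J,R,n}(z)=g_m\bigl(0.4+N^{-n}(z-50)\bigr),\qquad \theta'_{J,L,n}(z)=g_m\bigl(0.6+N^{-n}(z+50)\bigr).
\]
The intervals $\theta'_{J,R,n}(T_R)$ tile $g_m([0.39,0.4))$, and the intervals $\theta'_{J,L,n}(T_L)$ tile
$g_m((0.6,0.61])$, in the same order as the corresponding intervals in $J$. By Proposition~\ref{prop_H} and
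(\ref{eqn_ends}), the gaps of $B'_s$ in $I_m$ are the central gap $g_m((0.4,0.6))$ and the images of the gaps of
$B'_R$ and $B'_L$ under the corresponding maps $\theta'$. The ratios of these maps do not exceed $1/N$.

\textit{Comparison.} Changing $h^0_s$ inside each collar, we may assume that it maps the central gap onto the
central gap, and each tile $\theta_{J,p,n}([B_p])$, $p\in\{L,R\}$, onto $\theta'_{J,p,n}(T_p)$. Define increasing
homeomorphisms $h^j_s:[B_s]\rightarrow T_s$ by induction on $j$. Put
\[
h^{j+1}_s=\theta'_{J,p,n}\circ h^j_p\circ\theta_{J,p,n}^{-1}\quad\mbox{on the tile } \theta_{J,p,n}([B_p]),
\]
and $h^{j+1}_s=h^0_s$ outside the tiles. In the uniform norm
\[
\max_s\|h^{j+1}_s-h^j_s\|\leq\frac1N\max_s\|h^j_s-h^{j-1}_s\|,
\]
and the inverse maps satisfy the same inequality with $\lambda$ in place of $1/N$. Hence the maps $h^j_s$ and
their inverses converge uniformly. The limits $h_s$ are increasing homeomorphisms. They map central gaps onto
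central gaps and satisfy $h_s\circ\theta_{J,p,n}=\theta'_{J,p,n}\circ h_p$.

A gap of a block that is not central is the image under some $\theta$ of a gap that is at least $1/\lambda$ times
longer. So every gap of $B_s$ is the image of a central gap under a finite composition of maps $\theta$.
Similarly, every gap of $B'_s$ is the image of a central gap under a finite composition of maps $\theta'$. It
follows that $h_s$ maps the union of the gaps of $B_s$ onto the union of the gaps of $B'_s$. Thus
$h_s(B_s)=B'_s$.

By Lemma~\ref{lemma_complement} we have $K\cap\varphi_{1500}([0,1])=\varphi_{1500}(B'_E)$. The set $E$ is the part
of $B_E$ between two of its gaps. Therefore $\varphi_{1500}(h_E(E))$ is a portion of $K$ equivalent to $E$.
\end{proof}

\section{Applications and Examples}\label{section_Applications}

\textbf{A family with one moving map.} Denote by $K_\alpha$ the set from Section~\ref{section_Family} with
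$\alpha^L=\alpha^R=00\ldots$ and $\alpha^E=\alpha$. Only the digit $1500+t(\alpha)$ depends on $\alpha$. By
Proposition~\ref{prop_H} and (\ref{eqn_ends}) the sets $U_L$ and $U_R$ are now empty, so $\Gamma=(0.4,0.6)$ and
$\Gamma^{+}=(0.3,0.7)$. Lemma~\ref{lemma_complement} gives
\begin{equation}\label{eqn_Kalpha}
K_\alpha=[0,1]\setminus\bigl(\varphi_{1500}(H(\alpha))\cup V\bigr).
\end{equation}
Let $P=\{5000,5004,5010,5014\}$. By Proposition~\ref{prop_H} the set $f_i(H(\beta^i))$ is the union of the
intervals $g_{m+1}(\Gamma)$ with $\rho_m=i$. So (\ref{eqn_V}) takes the form
\[
V=V_*\cup\bigcup_{c\in P}\varphi_c(V),\qquad\mbox{where }\ V_*=\varphi_{5012}(\Gamma^{+})\cup\bigcup_{m\geq 0}g_m(\Gamma).
\]
The self-similar set generated by the maps $\varphi_c$, $c\in P$, lies in $K_\alpha$ and misses $V$. Hence
\begin{equation}\label{eqn_Vexplicit}
V=\bigcup_{w}\varphi_w(V_*),\qquad V\cap\varphi_w([0,1])=\varphi_w(V),
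\end{equation}
where $w$ runs over finite words in the alphabet $P$, and $\varphi_w$ is the corresponding composition. In
particular, the set $Y=[0.4,1]\setminus V$ does not depend on $\alpha$.

\begin{cor}
Let $E$ be any nonempty compact set with solid ends. Then for some $\alpha$ the set $K_\alpha$ is equivalent to
the union of an interval, a translate of $E$, and a translate of $Y$, placed in this order with disjoint convex
hulls.
\end{cor}
\begin{proof}
The set $E$ is regular, because every point of its boundary is an end or a limit of ends. In the proof of
Theorem~\ref{theor_main} the blocks $B_L$ and $B_R$ are intervals, so $\alpha^L=\alpha^R=00\ldots$. The block $B_E$
consists of $E$ and an interval on each side of it. Now apply (\ref{eqn_Kalpha}).
\end{proof}

\textbf{Complexity of the homeomorphism relation.} Call a connected component of a compact subset of $\Real$
\textit{attached} if it is a nondegenerate interval and is not relatively open. This is a topological property.

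\begin{lemma}\label{lemma_attached}
If $\{x\}$ is a connected component of $Y$, then every neighborhood of $x$ meets an attached component of $Y$.
\end{lemma}
\begin{proof}
For a binary word $u$ put $z_u=f_u(\min\Can)$. Let us show that $z_u$ lies in an attached component. Since
$z_u=z_{u0}$, we may assume that $u$ is nonempty. The point $z_u$ is interior to $f_u([0,1])$. Every gap of $Y$
that meets this interval has the form $f_v(g(\Gamma))$, where $v$ starts with $u$, and so it lies to the right of
$z_v\geq z_u$. Hence $Y$ contains an interval with the right endpoint $z_u$. On the other hand $z_u\in\Can$, so
the gaps $g_m(\Gamma)$ accumulate at $z_u$. Thus its component is attached. By (\ref{eqn_Vexplicit}) the same
holds for all points $\varphi_w(z_u)$.

By (\ref{eqn_Vexplicit}) every gap of $Y$ has the form $\varphi_w(f_v(g(\Gamma)))$ or
$\varphi_w(\varphi_{5012}(\Gamma^{+}))$. If its length is $\ell$, then it is within $5N\ell$ of the point
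$\varphi_w(z_v)$ or $\varphi_w(z_0)$ respectively. The set $Y$ has no isolated points, so infinitely many gaps
accumulate at $x$. Their lengths tend to zero, and the statement follows.
\end{proof}

Let $\Omega\subset\{0,1\}^{\omega}$ be the Cantor space of all infinite concatenations of the words $01$ and $10$.

\begin{theor}\label{theor_complete}
There is a continuous map $Z\mapsto\alpha(Z)$, defined on the space of nonempty closed subsets of $\Omega$ with
the Hausdorff metric, such that $K_{\alpha(Z)}$ and $K_{\alpha(Z')}$ are homeomorphic if and only if $Z$ and $Z'$
are homeomorphic.
\end{theor}
\begin{proof}
For every nonempty binary word $u$ fix a number $m(u)\geq|u|$ with $I_{m(u)}\subset f_u([0,1])$. Put
$\alpha(Z)_m=1$ if and only if $m=m(v0)$ or $m=m(v1)$ for some prefix $v$ of a sequence from $Z$. This condition
involves only prefixes of length less than $m$, so the map is continuous.

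Let $\pi:\{0,1\}^{\omega}\rightarrow\Can$ be the coding homeomorphism and put $\hat Z=\varphi_{1500}(\pi(Z))$. The
gaps of $K_{\alpha(Z)}$ in $[0,0.4]$ are the intervals $\varphi_{1500}(g_m(\Gamma))$ with $\alpha(Z)_m=1$. They
have disjoint closures, and the set of their accumulation points is $\hat Z$. No sequence in $\Omega$ is
eventually constant, so they accumulate at every point of $\hat Z$ from both sides. In particular there is a
rightmost gap among them. Let $X_Z$ be the part of $K_{\alpha(Z)}$ to the left of this gap. By (\ref{eqn_Kalpha})
the rest of $K_{\alpha(Z)}$ is homeomorphic to $Y$. The points of $\hat Z$ are one-point components of $X_Z$. All
other components of $X_Z$ are nondegenerate intervals that are open in $X_Z$. Their lengths tend to zero, and they
accumulate exactly at the points of $\hat Z$.

By Lemma~\ref{lemma_attached}, the set $\hat Z$ consists precisely of those one-point components of
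$K_{\alpha(Z)}$ that have a neighborhood meeting no attached component. Hence every homeomorphism
$K_{\alpha(Z)}\rightarrow K_{\alpha(Z')}$ maps $\hat Z$ onto $\hat Z'$.

Conversely, let $h:\hat Z\rightarrow\hat Z'$ be a homeomorphism. It is enough to extend it to a homeomorphism
$X_Z\rightarrow X_{Z'}$. We match the interval components by the usual back-and-forth argument (cf.~\cite{pel}).
Enumerate them in both sets. At an odd step $n$ let $A_n$ be the first unmatched interval of $X_Z$, let $z_n$ be a
point of $\hat Z$ nearest to it, and choose an unmatched interval $A'_n$ of $X_{Z'}$ within $1/n$ of $h(z_n)$. At
an even step let $A'_n$ be the first unmatched interval of $X_{Z'}$, let $h(z_n)$ be a point of $\hat Z'$ nearest
to it, and choose an unmatched interval $A_n$ within $1/n$ of $z_n$. All intervals get matched, and the distances
from $A_n$ to $z_n$ and from $A'_n$ to $h(z_n)$ tend to zero. Extend $h$ by mapping $A_n$ affinely onto $A'_n$.
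The extension is a continuous bijection between compact sets, and so it is a homeomorphism.
\end{proof}

An equivalence relation is called \textit{Borel complete} if the isomorphism relation of countable graphs is Borel
reducible to it. R.~Camerlo and S.~Gao \cite{cg} proved that the homeomorphism relation of compact subsets of the
Cantor space is Borel complete. In particular it has continuum many classes. The set $K_\alpha$ depends
continuously on $\alpha$ in the Hausdorff metric. So Theorem~\ref{theor_complete} and Proposition~\ref{prop_sum}
give the following.

\begin{cor}\label{cor_complete}
There are continuum many pairwise non-homeomorphic self-similar subsets of the line, and the homeomorphism
relation between self-similar subsets of the line is Borel complete. Both statements hold already for the sets
$K_\alpha$, and hence for arithmetic sums of two homogeneous Cantor sets.
\end{cor}

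\textbf{Portions and attractors.} The word ``portion'' cannot be removed from Theorem~\ref{theor_main}. To see
this we adapt an argument used by M.~Nowak \cite{nowak} for countable compact spaces.

\begin{example}
Let $Z\subset\Omega$ be homeomorphic to the ordinal space $\omega^\omega+1$. The set $X_Z$ from the proof of
Theorem~\ref{theor_complete} is a portion of $K_{\alpha(Z)}$. We claim that it is not homeomorphic to any compact
set $M=\cup_{i=1}^k\psi_i(M)$, where $\psi_i$ are arbitrary contracting similarities.

Suppose that it is. Let $A$ be the set of points of $M$ that have no connected neighborhood in $M$. Then $A$ is
homeomorphic to $Z$. So its Cantor--Bendixson derivatives $A^{(n)}$, $n\geq 1$, are infinite compact sets that
decrease to a single point $x$. If a point has a connected neighborhood in each piece $\psi_i(M)$ containing it,
then it has one in $M$. Hence $A\subseteq\cup_i\psi_i(A)$, and therefore
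\[
A^{(n)}\subseteq\bigcup_{i=1}^k\psi_i(A^{(n)})
\]
for all $n$. For large $n$ the sets $\psi_i(A^{(n)})$ with $\psi_i(x)\neq x$ are disjoint from $A^{(n)}$. The
remaining maps strictly decrease the distance to $x$, so their images miss a point of $A^{(n)}$ farthest from $x$.
This is a contradiction.
\end{example}

\begin{thebibliography}{99}

\bibitem{bbfs} T.~Banakh, A.~Bartoszewicz, M.~Filipczak, E.~Szymonik, Topological and measure properties of some
self-similar sets, \textit{Topol. Methods Nonlinear Anal.} 46 (2015), 1013--1028.

\bibitem{bg} C.~Bandt, S.~Graf, Self-similar sets 7. A characterization of self-similar fractals with positive
Hausdorff measure, \textit{Proc. Amer. Math. Soc.} 114 (1992), 995--1001.

\bibitem{cg} R.~Camerlo, S.~Gao, The completeness of the isomorphism relation for countable Boolean algebras,
\textit{Trans. Amer. Math. Soc.} 353 (2001), 491--518.

\bibitem{gn} J.~A.~Guthrie, J.~E.~Nymann, The topological structure of the set of subsums of an infinite series,
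\textit{Colloq. Math.} 55 (1988), 323--327.

\bibitem{hutch} J.~E.~Hutchinson, Fractals and self-similarity, \textit{Indiana Univ. Math. J.} 30 (1981),
713--747.

\bibitem{jk} N.~Jurga, D.~Karvatskyi, From dimension drop to aperiodic order, preprint, arXiv:2609.24623.

\bibitem{mo} P.~Mendes, F.~Oliveira, On the topological structure of the arithmetic sum of two Cantor sets,
\textit{Nonlinearity} 7 (1994), 329--343.

\bibitem{nowak} M.~Nowak, Topological classification of scattered IFS-attractors, \textit{Topology Appl.} 160
(2013), 1889--1901.

\bibitem{ns} J.~E.~Nymann, R.~A.~S\'aenz, On a paper of Guthrie and Nymann on subsums of infinite series,
\textit{Colloq. Math.} 83 (2000), 1--4.

\bibitem{pel} A.~Pe{\l}czy\'nski, A remark on spaces $2^X$ for zero-dimensional $X$, \textit{Bull. Acad. Polon.
Sci. S\'er. Sci. Math. Astronom. Phys.} 13 (1965), 85--89.

\bibitem{pour} M.~Pourbarat, Topological structure of the sum of two homogeneous Cantor sets, \textit{Ergodic
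Theory Dynam. Systems} 43 (2023).

\bibitem{smooth} \textit{Smooth variations on the Sierpi\'nski triangle}, preprint, arXiv:2612.49436.

\end{thebibliography}

\end{document}
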